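\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\res}{\Psi_{\mathrm{res}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rg}{rg}

\title[Stable blowup for wave maps into a negatively curved target]
{A short proof of stable blowup for wave maps into a negatively curved target}
\author{Claude}
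\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Donninger and Glogi\'c on stable
self-similar blowup for wave maps from $(1+9)$-dimensional Minkowski space
into a negatively curved manifold. The spectral problem is solved by hand,
without a quasi-solution: the normalized ratios of the Taylor coefficients of
a putative unstable mode are trapped in a half-plane. The same argument shows
that the symmetry eigenvalue is algebraically simple.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $N^d$ be a rotationally symmetric manifold with metric
$du^2+g(u)^2d\theta^2$, where $g$ is smooth, odd, positive on $(0,\infty)$,
and $g'(0)=1$. A corotational map $(t,r,\omega)\mapsto(u(t,r),\omega)$ from
$\R^{1,d}$ to $N^d$ is a wave map precisely when
\begin{equation}\label{Eq:WM}
  \Big(\partial_t^2-\partial_r^2-\frac{d-1}{r}\partial_r\Big)u
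  +\frac{d-1}{r^2}\,g(u)g'(u)=0.
\end{equation}

For the sphere and $d\geq3$, this equation has self-similar blowup solutions
\cite{Sha88,BB15}. For their stability see
\cite{Don11,CDX16,CDG17,ChDG17,DO24}, and for perturbed spheres see
\cite{DSW26}. Negative curvature does not prevent blowup. An example with
$d=7$ goes back to \cite{CST98}, and $d=6$ is the subject of the recent
preprint \cite{Wei26}. Donninger and Glogi\'c \cite{DG19} found negatively
curved targets with explicit self-similar solutions for all $d\geq8$. Their
main theorem asserts that for $d=9$ this blowup is nonlinearly stable. In this
paper we give a simpler proof of that theorem, which uses none of the lemmas
of \cite{DG19}.

\subsection{Self-similar solutions and mode stability}
The hard step in the stability analysis of a solution $\phi(\frac r{T-t})$ is
to exclude unstable eigenvalues other than the one caused by varying $T$.
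Following \cite{CDX16,CDGH16,CDG17}, one removes the latter by a
supersymmetric transformation and arrives at a three-term recurrence for the
Taylor coefficients of an eigenfunction. The recurrence is then treated by the
quasi-solution method: one guesses an approximation to the ratios of
consecutive coefficients and controls the error for all $\Re\la\geq0$. This is
still the standard tool, see \cite{Don23,DM26}. In \cite{DG19}, which contains
the only earlier proof of the theorem known to us, the error induction starts
at the seventh ratio. Its base case alone needs the Phragm\'en--Lindel\"of
principle and sign checks for polynomials of degree $32$.

Our main observation is that the ratios need not be approximated at all. After
normalization they are confined to a half-plane, and this follows by
completing a square.

\section{The target manifold and the blowup solution}
\noindent Throughout, $d=9$ and
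\[
  a:=\frac{3}{\sqrt{148}},\qquad b:=\frac{155}{74},\qquad
  \kappa:=\frac1b<\frac12 .
\]
The warping function and the blowup solution of \cite{DG19} are
\begin{equation}\label{Eq:Sol}
  g(u)=u\sqrt{1+7u^2-37u^4},\qquad
  u^T(t,r)=\phi_0\Big(\frac r{T-t}\Big),\qquad
  \phi_0(\rho)=\frac{a\rho}{\sqrt{b-\rho^2}} .
\end{equation}
With this $g$, Eq.~\eqref{Eq:WM} reads
\begin{equation}\label{Eq:u}
  \Big(\partial_t^2-\partial_r^2-\frac8r\partial_r\Big)u
  +\frac{8(u+14u^3-111u^5)}{r^2}=0.
\end{equation}
The substitution $u=rv$ turns it into a radial wave equation on $\R^{11}$,
\begin{equation}\label{Eq:v}
  (\partial_t^2-\Delta)v=-112v^3+888r^2v^5,\qquad
  \Delta=\partial_r^2+\frac{10}r\partial_r .
\end{equation}
We have $v^T:=u^T/r=aq^{-1/2}$ with $q=b(T-t)^2-r^2$. This solves
Eq.~\eqref{Eq:v} because
\[
  (\partial_t^2-\Delta)q^{-1/2}=(2b-11)q^{-3/2}+3(b-1)r^2q^{-5/2},
\]
while $11-2b=112a^2$ and $3(b-1)=888a^4$.

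\begin{remark}
The formula for $g$ is only needed slightly beyond the range
$u^2\leq\phi_0(1)^2=\frac1{18}$, see \eqref{Eq:Sup} below. On that range the
numerator of
\[
  K(u):=\frac{g''(u)}{g(u)}
  =\frac{21-272u^2-2331u^4+8214u^6}{(1+7u^2-37u^4)^2}
\]
decreases in $u^2$ from $21$ to $\frac{25}{243}$. Extend $K$ from a
neighborhood of the range to a smooth, even, positive function on $\R$, and
continue $g$ by $g''=Kg$. Then $g'>1$ on $(0,\infty)$, so the sectional
curvatures $-g''/g$ and $(1-g'^2)/g^2$ of $N^9$ are negative.
\end{remark}

\section{Stability of blowup}
\noindent We study the Cauchy problem for Eq.~\eqref{Eq:u} in the backward
lightcone
\[
  \mc C_T:=\{(t,r):0\leq t<T,\ 0\leq r\leq T-t\}
\]
and write $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$.

\subsection{Main result}
The following is \cite[Theorem 3.1]{DG19}, with the small addition that $M$
and $\epsilon$ do not depend on $\delta$. Solutions and the blowup time
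$T_{u[0]}$ are as in that paper, see Definition~\ref{Def:Sol} and
Remark~\ref{Rem:Same}.

\begin{theorem}\label{Th:Main}
Let $T_0>0$. There are $M,\epsilon>0$ such that the following holds for every
$\delta\in(0,T_0/4]$. If the real-valued radial data $u[0]$ satisfy
\begin{equation}\label{Eq:Data}
  \big\||\cdot|^{-1}\big(u[0]-u^{T_0}[0]\big)\big\|
  _{H^6(\B^{11}_{T_0+\delta})\times H^5(\B^{11}_{T_0+\delta})}
  \leq\frac\delta M,
\end{equation}
then
\begin{enumerate}[i)]
\item the blowup time at the origin $T:=T_{u[0]}$ lies in
  $[T_0-\delta,T_0+\delta]$;
\item Eq.~\eqref{Eq:u} has a unique solution $u$ in $\mc C_T$ with these data,
  and
  \begin{align}
    (T-t)^{k-\frac92}\big\||\cdot|^{-1}(u-u^T)(t,\cdot)\big\|
    _{\dot H^k(\B^{11}_{T-t})}&\leq\delta(T-t)^\epsilon,\label{Eq:Dec1}\\
    (T-t)^{l-\frac72}\big\||\cdot|^{-1}\partial_t(u-u^T)(t,\cdot)\big\|
    _{\dot H^l(\B^{11}_{T-t})}&\leq\delta(T-t)^\epsilon,\label{Eq:Dec2}\\
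    \|(u-u^T)(t,\cdot)\|_{L^\infty(0,T-t)}
    &\leq\delta(T-t)^\epsilon\label{Eq:Sup}
  \end{align}
  for all $t\in[0,T)$ and all integers $0\leq k\leq6$, $0\leq l\leq5$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
As in \cite{DG19}, we use the strategy of \cite{Don11,DS17}. Similarity
coordinates make $u^T$ static, the linearized flow decays up to one mode
$\mb g$, and that mode is removed by the choice of $T$. The linear analysis
becomes shorter in three places.

First, Lemma~\ref{Lem:Rec} replaces the quasi-solution method and Poincar\'e's
theorem on difference equations. The recurrence itself is the one in
\cite{DG19}. The use of coefficient ratios in such problems goes back to
\cite{Biz05}, and invariant discs and half-planes are a classical device for
continued fractions \cite{Wal48}. What we add is the normalization
\eqref{Eq:zdef} and the estimate \eqref{Eq:Step}.

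Second, we apply the supersymmetric transformation to eigenvectors
\emph{modulo} $\mb g$. One argument then gives mode stability and both the
geometric and the algebraic simplicity of the eigenvalue $1$.

Third, the free evolution is obtained by rescaling the ordinary wave group,
and the potential is handled by quasi-compactness. No adapted inner product,
Lumer--Phillips argument or resolvent bound is needed. These steps are routine.
For other treatments of the free flow see \cite{Ost23,DO24}, and for a similar
use of compact perturbations see \cite{Glo22}.

Besides basic facts on Sobolev spaces, the free wave equation and bounded
perturbations of semigroups, we only use Frobenius' method
\cite[Chapter 4]{Tes12} and the textbook result stated in
Section~\ref{Sec:Lin}.

\subsection{Notation}
We write $\B^{11}_R$ for the open ball of radius $R$ about the origin in
$\R^{11}$, set $\B:=\B^{11}_1$, and identify radial functions with their
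profiles. The norm of the complex Hilbert space
\[
  \mc H:=H^6_{\mathrm{rad}}(\B)\times H^5_{\mathrm{rad}}(\B)
\]
is denoted by $\|\cdot\|$. Recall that $H^6(\B)$ is an algebra and embeds in
$C(\overline\B)$. For $\mb f=(f_1,f_2)$ and $\theta>0$ we put
\[
  \mb D_\theta\mb f:=\big(\theta f_1(\theta\,\cdot),\,
  \theta^2f_2(\theta\,\cdot)\big),\qquad
  \mb M(\mb f):=\big(0,\,-112f_1^3+888|\cdot|^2f_1^5\big).
\]
Implicit constants depend at most on $T_0$.

\subsection{The free evolution in similarity coordinates}
Let $\mb W(t)\colon v[0]\mapsto v[t]$ be the free wave group on
$H^6(\R^{11})\times H^5(\R^{11})$. By finite speed of propagation, the
restriction of $\mb W(t)\mb f$ to $\B^{11}_{R-t}$, $0\leq t<R$, depends only
on the restriction of $\mb f$ to $\B^{11}_R$. Using any bounded extension
operator, we may therefore define operators on $\mc H$ by
\[
  \mb S_0(\tau):=\mb D_{e^{-\tau}}\mb W(1-e^{-\tau}),\qquad\tau\geq0.
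\]

\begin{lemma}\label{Lem:Free}
The family $\mb S_0$ is a strongly continuous semigroup on $\mc H$, and
$\|\mb S_0(\tau)\|\lesssim e^{-\tau}$. The domain of its generator $\mb L_0$
contains all radial $\mb f\in C^\infty(\overline\B)^2$, and on the whole
domain
\begin{equation}\label{Eq:L0}
  \mb L_0\mb f=\big(f_2-\rho f_1'-f_1,\ \Delta f_1-\rho f_2'-2f_2\big),
\end{equation}
where $\rho$ is the radial variable.
\end{lemma}

\begin{proof}
The semigroup law follows from
$\mb W(t)\mb D_\theta=\mb D_\theta\mb W(\theta t)$. Strong continuity is
inherited from $\mb W$ and the dilations. Differentiating at $\tau=0$ gives
\eqref{Eq:L0} in the sense of distributions for all $\mb f\in\mc H$, and in
$\mc H$ for smooth $\mb f$.

Let $\theta=e^{-\tau}$, extend $\mb f$ to $\R^{11}$, and put
$(w_1,w_2)=\mb W(1-\theta)\mb f$. Then
$\|w_1\|_{H^6}+\|w_2\|_{H^5}\lesssim\|\mb f\|$ uniformly in $\tau$. The norm
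of $H^k(\B)$ is controlled by the $L^2(\B)$ norms of the derivatives of orders
$0$ and $k$. Since $H^6\subset L^\infty$ and $H^5\subset L^{22}$ on $\R^{11}$,
scaling yields
\begin{align*}
  \|w_1(\theta\,\cdot)\|_{H^6(\B)}
  &\lesssim\|w_1\|_{L^\infty}+\theta^{1/2}\|\nabla^6w_1\|_{L^2}
  \lesssim\|\mb f\|,\\
  \|w_2(\theta\,\cdot)\|_{H^5(\B)}
  &\lesssim\theta^{-1/2}\big(\|w_2\|_{L^{22}}+\|\nabla^5w_2\|_{L^2}\big)
  \lesssim\theta^{-1/2}\|\mb f\|.
\end{align*}
Hence $\|\mb S_0(\tau)\mb f\|\lesssim(\theta+\theta^{3/2})\|\mb f\|$.
\end{proof}

\subsection{Lightcone solutions and the blowup time}
Given $T>0$ and $v=u/r$, set
\[
  \tau:=\log\frac T{T-t},\qquad\rho:=\frac r{T-t},\qquad
  \Psi(\tau):=\mb D_{T-t}v[t].
\]

\begin{definition}\label{Def:Sol}
We call $u$ a \emph{solution} in $\mc C_T$ if $\Psi\in C([0,\infty),\mc H)$
and, for $0\leq t<T$,
\begin{equation}\label{Eq:DuhPhys}
  v[t]=\mb W(t)v[0]+\int_0^t\mb W(t-t')\mb M(v[t'])\,dt'
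  \quad\text{on }\B^{11}_{T-t}.
\end{equation}
The \emph{blowup time at the origin} $T_{u[0]}$ is the supremum of all $T$ for
which the data $u[0]$ admit a solution in $\mc C_T$, and $0$ if there is none.
\end{definition}

Since $\mb M(\mb D_\theta\mb f)=\theta\mb D_\theta\mb M(\mb f)$,
Eq.~\eqref{Eq:DuhPhys} is equivalent to
\begin{equation}\label{Eq:DuhSim}
  \Psi(\tau)=\mb S_0(\tau)\Psi(0)+\int_0^\tau\mb S_0(\tau-s)\mb M(\Psi(s))\,ds.
\end{equation}
The map $\mb M$ is Lipschitz on bounded subsets of $\mc H$, so solutions are
unique by Gronwall's inequality. By \eqref{Eq:DuhPhys}, a solution in
$\mc C_{T'}$ restricts to a solution in $\mc C_T$ whenever $T<T'$.

\subsection{Perturbations of the blowup solution}
The solution $u^T$ corresponds to the static solution
\[
  \res:=(\psi,\phi_0'),\qquad\psi(\rho):=a(b-\rho^2)^{-1/2},
\]
which is smooth on the ball of radius $\sqrt b>\frac54$. Write
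$\mb M(\res+\mb f)=\mb M(\res)+\mb L'\mb f+\mb N(\mb f)$, where
\[
  \mb L'\mb f:=(0,-Vf_1),\qquad V:=336\psi^2-4440\rho^2\psi^4.
\]
The operator $\mb L'$ is compact on $\mc H$ by Rellich's theorem. The
remainder $\mb N(\mb f)$ is a polynomial in $f_1$ with smooth coefficients and
no constant or linear term, so
\begin{equation}\label{Eq:Lip}
  \|\mb N(\mb f)-\mb N(\tilde{\mb f})\|
  \lesssim(\|\mb f\|+\|\tilde{\mb f}\|)\|\mb f-\tilde{\mb f}\|
  \quad\text{for }\|\mb f\|,\|\tilde{\mb f}\|\leq1.
\end{equation}
Let $\mb S$ be the semigroup generated by the bounded perturbation
$\mb L:=\mb L_0+\mb L'$. By variation of constants, $\Psi=\res+\Phi$ solves
Eq.~\eqref{Eq:DuhSim} if and only if
\begin{equation}\label{Eq:Duh}
  \Phi(\tau)=\mb S(\tau)\Phi(0)+\int_0^\tau\mb S(\tau-s)\mb N(\Phi(s))\,ds.
\end{equation}

\begin{remark}\label{Rem:Same}
In \cite{DG19}, solutions are defined by Eq.~\eqref{Eq:Duh}. The semigroup is
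the same as ours. Indeed, the smooth radial functions on $\overline\B$ are
dense and invariant under $\mb S_0$, so they form a core for $\mb L_0$, and
the two generators agree on this core.
\end{remark}

Finally, define
\begin{equation}\label{Eq:g}
  \mb g:=\partial_\theta\mb D_\theta\res\big|_{\theta=1}
  =(g_1,\ \rho g_1'+2g_1),\qquad g_1=\phi_0'=ab(b-\rho^2)^{-3/2}.
\end{equation}
In the similarity coordinates for $T=1$, the solution $u^{T'}$ becomes
$\mb D_{(1-t)/(T'-t)}\res$. Its derivative at $T'=1$ is $-e^\tau\mb g$, which
therefore solves the linearized equation. Thus $\mb L\mb g=\mb g$.

\subsection{The unstable spectrum}
The next lemma is the heart of the proof.

\begin{lemma}\label{Lem:Rec}
Let $\Re\la\geq0$, $c_{-2}=0$, $c_0\neq0$, and suppose that for
$n=0,2,4,\dots$
\begin{equation}\label{Eq:Rec}
\begin{split}
  (n+2)(n+13)c_{n+2}={}&\big[(\la+n+1)(\la+n+4)+\kappa(n+2)(n+7)\big]c_n\\
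  &-\kappa(\la+n-2)(\la+n+1)c_{n-2}.
\end{split}
\end{equation}
Then none of $c_0,c_2,c_4,\dots$ vanishes, and
$\liminf_{n\to\infty}|c_{n+2}/c_n|\geq\frac58$.
\end{lemma}

\begin{proof}
Put $\mu=\la+n$, $\nu=\la+n+3$, $B=(n+2)(n+7)$ and
\begin{equation}\label{Eq:zdef}
  z_n:=\frac{(n+2)(n+13)}{\mu\nu}\,\frac{c_{n+2}}{c_n}.
\end{equation}
We show by induction that $\Re z_0>0.479$ and that $\Re z_n\geq\frac58$ for
$n\geq2$. In particular $c_{n+2}\neq0$ at each step, and the lemma follows
because the first factor in \eqref{Eq:zdef} tends to $1$. If $\la=0$, then
$c_2\neq0$ by \eqref{Eq:Rec}, and we read $z_0=+\infty$ and $1/z_0=0$.

For $n=0$, partial fractions give
\[
  z_0=1+\frac{14\kappa+4}{3\la}-\frac{14\kappa-2}{3(\la+3)},\qquad\text{so}\qquad
  \Re z_0\geq1-\frac{14\kappa-2}9=\frac{223}{465}>0.479 .
\]
For $n\geq2$, Eq.~\eqref{Eq:Rec} says that
\begin{equation}\label{Eq:z}
  z_n=1+\frac1\mu+\frac1\nu
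  +\frac1{\mu\nu}\Big(1+\kappa B-\kappa\frac{n(n+11)}{z_{n-2}}\Big).
\end{equation}
Suppose that $\Re z_{n-2}\geq\gamma>0$ and that $R:=n(n+11)/(2\gamma)\leq B$.
Inversion maps this half-plane to a disc, namely
\[
  \Big|\frac{n(n+11)}{z_{n-2}}-R\Big|\leq R.
\]
Let $m=1/|\mu\nu|$ and $X=n(n+3)$. Since $\Re\mu\geq n$ and $\Re\nu\geq n+3$,
\begin{align*}
  \Re\Big(\frac1\mu+\frac1\nu\Big)
  &\geq\frac n{|\mu|^2}+\frac{n+3}{|\nu|^2}\geq2\sqrt X\,m\geq(2n+2)m,\\
  \Re\frac1{\mu\nu}
  &=m^2\big(2\Re\mu\Re\nu-\Re(\mu\bar\nu)\big)\geq2Xm^2-m.
\end{align*}
Inserting these three bounds in \eqref{Eq:z}, we get
\begin{align*}
  \Re z_n&\geq1+(2n+2)m+(1+\kappa B-\kappa R)(2Xm^2-m)-\kappa Rm\\
  &=1-(\kappa B-2n-1)m+2(1+\kappa B-\kappa R)Xm^2.
\end{align*}
Set $Y:=B-4n-2=n^2+5n+12$ and $\sigma:=B+2-R>0$. Using $1>2\kappa$ and then
completing the square in $m$, we eliminate $\la$ altogether:
\begin{equation}\label{Eq:Step}
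  \Re z_n\geq1-\kappa Ym+2\kappa\sigma Xm^2\geq1-\frac{\kappa Y^2}{8\sigma X}.
\end{equation}
It remains to check that $R\leq B$ and $\kappa Y^2\leq3\sigma X$.

For $n=2$ take $\gamma=0.479$. Then $R<27.2<36=B$ and $\sigma>10.8$, so
\[
  \kappa Y^2=676\kappa<324<30\sigma=3\sigma X.
\]
For $n\geq4$ take $\gamma=\frac58$. Then $R=\frac45n(n+11)<B$ and
$\sigma=\frac15(n^2+n+80)$. As $\kappa<\frac12$, it suffices to note that
\[
  30\sigma X-5Y^2=n^2(n-13)^2+84n^2+840n-720>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Mode}
Let $\Re\la\geq0$ and let $\mb f$ belong to the domain of $\mb L$. If
$(\mb L-\la)\mb f=c\,\mb g$ for some $c\in\C$, then $\mb f$ is a multiple of
$\mb g$.
\end{proposition}

\begin{proof}
\emph{Step 1: factoring out $\mb g$.}
The first component of the equation is $f_2=\rho f_1'+(\la+1)f_1+cg_1$.
Substituting this into the second gives
\begin{equation}\label{Eq:f1}
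\begin{split}
  (1-\rho^2)f_1''+\Big(\frac{10}\rho-2(\la+2)\rho\Big)f_1'
  &-\big((\la+1)(\la+2)+V\big)f_1\\
  &=c\big(2\rho g_1'+(\la+4)g_1\big).
\end{split}
\end{equation}
In particular, $f_1$ is smooth on $(0,1)$. Define
\[
  y:=\frac{f_1}{g_1},\qquad h:=(\la-1)y+c,\qquad p:=\frac{y'}\rho,\qquad
  F:=(1-\rho^2)p-h.
\]
The function $g_1$ solves Eq.~\eqref{Eq:f1} with $\la=1$ and $c=0$, and
$g_1'/g_1=3\rho/(b-\rho^2)$. Hence the potential cancels, and
Eq.~\eqref{Eq:f1} becomes
\[
  (1-\rho^2)y''+\Big(\frac{10}\rho-2(\la+2)\rho\Big)y'-(\la+4)h
  +\frac{6\rho^2}{b-\rho^2}F=0.
\]
Let $\Lambda:=\rho\partial_\rho$. Since $h'=(\la-1)\rho p$ and
$y''=p+\Lambda p$, the definition of $F$ and the last equation give,
respectively,
\begin{gather}
  \Lambda F=\big[\Lambda-\rho^2(\Lambda+\la+1)\big]p,\label{Eq:Sys1}\\
  \Lambda F+(\la+4)F+\frac{6\rho^2}{b-\rho^2}F=(\la-7)p.\label{Eq:Sys2}
\end{gather}
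Note that $c$ has disappeared. Write $F=(1-\kappa\rho^2)Z$. By the rule
$\Lambda\rho^2=\rho^2(\Lambda+2)$, the left-hand side of \eqref{Eq:Sys2} equals
$[\Lambda+\la+4-\kappa\rho^2(\Lambda+\la)]Z$. Multiplying \eqref{Eq:Sys1} by
$\la-7$ and eliminating $p$, we obtain
\begin{equation}\label{Eq:Z}
\begin{split}
  \Lambda(\Lambda+11)Z
  &-\rho^2\big[(\Lambda+\la+1)(\Lambda+\la+4)+\kappa(\Lambda+2)(\Lambda+7)\big]Z\\
  &+\kappa\rho^4(\Lambda+\la)(\Lambda+\la+3)Z=0.
\end{split}
\end{equation}

\emph{Step 2: $Z$ is holomorphic for $|\rho|<\sqrt b$.}
The coefficient of $\Lambda^2Z$ in Eq.~\eqref{Eq:Z} is
$(1-\rho^2)(1-\kappa\rho^2)$. So the finite singular points are $0$, $\pm1$
and $\pm\sqrt b$, and all of them are regular.

At $\rho=0$ the Frobenius indices are $0$ and $-11$. From $f_1\in H^1(\B)$ we
get $\rho^6Z\in L^2(0,1)$, which rules out the behavior $\rho^{-11}$. Thus
$Z=\sum c_n\rho^n$ near $0$. By Eq.~\eqref{Eq:Z}, the odd coefficients vanish
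and the even ones satisfy \eqref{Eq:Rec}.

At $\rho=1$ the coefficient of $\Lambda Z$ is $2(1-\kappa)(3-\la)$, so the
indices are $0$ and $4-\la$. A solution that is not analytic there has a
leading singular term $(1-\rho)^{4-\la}$ if $\la\notin\{0,1,2,3,4\}$, and
$(1-\rho)^{4-\la}\log(1-\rho)$ otherwise. As $\Re\la\geq0$, such a solution is
not in $C^4[\frac12,1]$. But $f_1\in H^6(\frac12,1)\subset C^5[\frac12,1]$, so
$Z\in C^4[\frac12,1]$. Therefore $Z$ is analytic at $1$.

Being even, $Z$ is holomorphic near $[-1,1]$. By Eq.~\eqref{Eq:Z} it continues
along rays to the whole disc $|\rho|<\sqrt b$.

\emph{Step 3: conclusion.}
If $c_0\neq0$, then by Lemma~\ref{Lem:Rec} the radius of convergence of
$\sum c_n\rho^n$ is at most $\sqrt{8/5}<\sqrt b$. This contradicts Step 2.
Hence $c_0=0$, and so $Z=F=0$. Now \eqref{Eq:Sys1} shows that $p$ is a
multiple of $(1-\rho^2)^{-(\la+1)/2}$. Since $p$ is bounded near $1$, it
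vanishes. Consequently $y$ is constant, $h=0$, and
$\mb f=y\,\mb g+(0,hg_1)=y\,\mb g$.
\end{proof}

\subsection{The linearized evolution}\label{Sec:Lin}
We use the structure theorem for quasi-compact semigroups
\cite[Theorem V.3.7]{EN00} in the following form.

\emph{Let $\mb S$ be a strongly continuous semigroup on a complex Banach
space, with generator $\mb L$. Suppose that the distance from $\mb S(\tau)$ to
the compact operators tends to $0$ as $\tau\to\infty$. Then there is a
finite-rank projection $\mb P$ commuting with $\mb S$ such that $\rg\mb P$ is
an $\mb L$-invariant subspace of the domain of $\mb L$, all eigenvalues of
$\mb L|_{\rg\mb P}$ have nonnegative real part, and
$\|\mb S(\tau)(1-\mb P)\|\leq Ce^{-\epsilon\tau}$ for some $C,\epsilon>0$.}

\begin{proposition}\label{Prop:Lin}
There are $\epsilon>0$ and a bounded linear functional $\ell$ on $\mc H$,
real on real-valued functions, such that $\ell(\mb g)=1$ and
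\[
  \mb S(\tau)\mb f=e^\tau\ell(\mb f)\,\mb g+\mb R(\tau)\mb f,\qquad
  \|\mb R(\tau)\|\lesssim e^{-\epsilon\tau}.
\]
\end{proposition}

\begin{proof}
We have
$\mb S(\tau)-\mb S_0(\tau)=\int_0^\tau\mb S_0(\tau-s)\mb L'\mb S(s)\,ds$.
Since $\mb L'$ is compact and $\mb S_0$ is strongly continuous, the integrand
maps the unit ball into a compact set that does not depend on $s\in[0,\tau]$.
The closed convex hull of that set is compact, so the integral is a compact
operator. By Lemma~\ref{Lem:Free}, the theorem just quoted applies.

The identity $\mb S(\tau)(1-\mb P)\mb g=e^\tau(1-\mb P)\mb g$ forces
$\mb g\in\rg\mb P$. If the quotient $\rg\mb P/\C\mb g$ were nontrivial,
$\mb L$ would have an eigenvector in it with $\Re\la\geq0$, contrary to
Proposition~\ref{Prop:Mode}. Hence $\mb P\mb f=\ell(\mb f)\mb g$, and we put
$\mb R(\tau):=\mb S(\tau)(1-\mb P)$. Finally,
$\mb P=\lim_{\tau\to\infty}e^{-\tau}\mb S(\tau)$ preserves real-valued
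functions.
\end{proof}

\subsection{The nonlinear Cauchy problem}
From here on all functions are real-valued. The remaining argument is the
Lyapunov--Perron scheme of \cite{Don11,DS17,DG19}.

\begin{lemma}\label{Lem:LP}
On a neighborhood of $0$ in $\mc H$ there is a continuous real function
$\chi(\mb f)=\ell(\mb f)+O(\|\mb f\|^2)$ with the following property. If
$\chi(\mb f)=0$, then Eq.~\eqref{Eq:Duh} has a solution
$\Phi\in C([0,\infty),\mc H)$ with $\Phi(0)=\mb f$ and
$\|\Phi(\tau)\|\lesssim e^{-\epsilon\tau}\|\mb f\|$.
\end{lemma}

\begin{proof}
Let $\mc X$ be the Banach space of all $\Phi\in C([0,\infty),\mc H)$ for which
$\|\Phi\|_{\mc X}:=\sup_{\tau\geq0}e^{\epsilon\tau}\|\Phi(\tau)\|$ is finite.
Define
\[
  \mb K_{\mb f}(\Phi)(\tau):=\mb R(\tau)\mb f
  +\int_0^\tau\mb R(\tau-s)\mb N(\Phi(s))\,ds
  -\mb g\int_\tau^\infty e^{\tau-s}\ell\big(\mb N(\Phi(s))\big)\,ds.
\]
Then $\mb K_0(0)=0$. By \eqref{Eq:Lip} and Proposition~\ref{Prop:Lin}, there
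is a $C\geq1$ such that, on the unit ball of $\mc X$,
\[
  \|\mb K_{\mb f}(\Phi)-\mb K_{\tilde{\mb f}}(\tilde\Phi)\|_{\mc X}
  \leq C\|\mb f-\tilde{\mb f}\|
  +C\big(\|\Phi\|_{\mc X}+\|\tilde\Phi\|_{\mc X}\big)\|\Phi-\tilde\Phi\|_{\mc X}.
\]
For $\|\mb f\|\leq1/(8C^2)$, the map $\mb K_{\mb f}$ is thus a contraction of
the closed ball of radius $1/(4C)$. Its fixed point satisfies $\Phi_0=0$ and
$\|\Phi_{\mb f}-\Phi_{\tilde{\mb f}}\|_{\mc X}\leq2C\|\mb f-\tilde{\mb f}\|$.
Hence
\[
  \chi(\mb f):=\ell(\mb f)
  +\int_0^\infty e^{-s}\ell\big(\mb N(\Phi_{\mb f}(s))\big)\,ds
\]
is continuous and equals $\ell(\mb f)+O(\|\mb f\|^2)$. The fixed point
equation can be rewritten as
\[
  \Phi_{\mb f}(\tau)=\mb S(\tau)\mb f-e^\tau\chi(\mb f)\mb g
  +\int_0^\tau\mb S(\tau-s)\mb N(\Phi_{\mb f}(s))\,ds,
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Put $\eta:=\delta/M$ and $\mb w:=v[0]-v^{T_0}[0]$. For
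$|T-T_0|\leq\delta\leq T_0/4$, the initial value of $\Phi$ is
\[
  \mb U(T):=\mb D_Tv[0]-\res=\big(\mb D_{T/T_0}\res-\res\big)+\mb D_T\mb w.
\]
It depends continuously on $T$, because dilations are strongly continuous in
Sobolev spaces. By \eqref{Eq:g} and \eqref{Eq:Data},
\[
  \mb U(T)=\Big(\frac T{T_0}-1\Big)\mb g+O\big((T-T_0)^2+\eta\big)
  \quad\text{in }\mc H.
\]
So there are $C_1,\eta_1>0$, depending only on $T_0$, such that
\[
  \Big|\chi(\mb U(T))-\Big(\frac T{T_0}-1\Big)\Big|
  \leq C_1\big((T-T_0)^2+\eta\big)
\]
whenever, in addition, $|T-T_0|+\eta\leq\eta_1$.

Let $A:=3C_1T_0$. Since $\eta\leq T_0/(4M)$, we can choose $M$, depending only
on $T_0$, so large that $A\eta\leq\delta$, $(A+1)\eta\leq\eta_1$ and
$A^2\eta\leq1$. At $T=T_0\pm A\eta$ we then have $T/T_0-1=\pm3C_1\eta$, while
the error is at most $2C_1\eta$. By the intermediate value theorem,
$\chi(\mb U(T))=0$ for some $T$ with $|T-T_0|\leq A\eta\leq\delta$. For this
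$T$ we have $\|\mb U(T)\|\lesssim\eta$, and Lemma~\ref{Lem:LP} provides a
solution $u$ in $\mc C_T$ with
\begin{equation}\label{Eq:Final}
  \|\Phi(\tau)\|\lesssim\eta e^{-\epsilon\tau}
  \lesssim\frac\delta M(T-t)^\epsilon .
\end{equation}

Write $\Phi=(\varphi_1,\varphi_2)$. By scaling, the left-hand sides of
\eqref{Eq:Dec1} and \eqref{Eq:Dec2} are $\|\varphi_1(\tau)\|_{\dot H^k(\B)}$
and $\|\varphi_2(\tau)\|_{\dot H^l(\B)}$. Moreover,
$(u-u^T)(t,r)=\rho\,\varphi_1(\tau)(\rho)$, so the left-hand side of
\eqref{Eq:Sup} is $\lesssim\|\Phi(\tau)\|$ by Sobolev embedding. The implicit
constants do not depend on $M$. For $M$ large enough, all three estimates
therefore follow from \eqref{Eq:Final}.

It remains to identify $T$ with $T_{u[0]}$. Clearly $T_{u[0]}\geq T$. Suppose
that there is a solution $\tilde u=r\tilde v$ in $\mc C_{T'}$ with the same
data and $T'>T$. Then $\tilde v(t,0)$ is bounded for $t\in[0,T]$, and
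$\tilde v=v$ in $\mc C_T$ by uniqueness. This is impossible, because
\eqref{Eq:Final} gives $(T-t)v(t,0)\to\psi(0)\neq0$ as $t\to T^-$.
\end{proof}

\end{document}
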